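\documentclass[letterpaper]{article}

\title{Sharp bounds for minors of competitively constructed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observ}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{q}{Question}

\newcommand{\tref}[1]{Theorem~\ref{t.#1}}
\newcommand{\lref}[1]{Lemma~\ref{l.#1}}
\newcommand{\oref}[1]{Observation~\ref{o.#1}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-regular graph game of Frieze and Pegden, two players alternately add edges on $n$ vertices, keeping all degrees at most $k$. We show that for $k=3$ either player can keep the graph planar and of treewidth at most $3$, while for $k=4$ either player can force any prescribed graph $H$ as a minor once $n\geq 8e(H)+O(v(H))$. The constants $3$ and $8$ are both best possible. In particular, for $k=4$ a player can force a clique minor of order $\sqrt n/2-O(1)$, and genus and treewidth linear in $n$.
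\end{abstract}

\section{Introduction}
A bound on the degrees of a graph says very little about its minors: every graph is a minor of a cubic graph whose size is linear in its own. The situation changes when half of the edges are chosen by an adversary. In the \emph{$k$-regular graph game}, play starts from $n$ isolated vertices, and two players alternately join two nonadjacent vertices of degree less than $k$, until no such pair is left. Frieze and Pegden \cite{FP}, who introduced the game, proved that either player can force planarity when $k=3$, and that either player can force a $K_\ell$ minor when $k=4$ and $n$ is large in terms of $\ell$. Meza and Simon \cite{MS} later found that Hamiltonicity has its threshold at the same place.

We strengthen both sides of the topological threshold to statements which are best possible. Planar graphs can still have arbitrarily large grid minors, but for $k=3$ these too can be avoided.

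\begin{theorem}\label{t.3game}
In the 3-regular graph game, either player, moving first or second, can force the final graph to be planar and of treewidth at most $3$.
\end{theorem}
\noindent A graph of treewidth at most 2 on at least four vertices has two nonadjacent vertices of degree at most 2. So for $n\geq 4$, not even cooperating players can finish with smaller treewidth.

For $k=4$, a player can choose his minor freely, at a price of eight vertices for each of its edges. We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$.

\begin{theorem}\label{t.4game}
Let $H$ be any graph, and let $n\geq 8e(H)+40000\,v(H)$. In the 4-regular graph game on $n$ vertices, either player, moving first or second, can force the final graph to have an $H$ minor.
\end{theorem}

We have not tried to optimize the second constant. The first cannot be lowered:

\begin{theorem}\label{t.sharp}
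Fix $0<\eps<1$, and let $m=m(h)$ satisfy $m/h\to\infty$ and $m=h^{1+o(1)}$. All but an $o(1)$ fraction of the graphs $H$ on $\{1,\dots,h\}$ with $m$ edges have the following property. For every $n\leq(8-\eps)m$, either player in the 4-regular graph game on $n$ vertices, moving first or second, can prevent an $H$ minor.
\end{theorem}
\noindent For almost all such graphs, then, the outcome of the game changes at $n=(8+o(1))e(H)$.

\smallskip
Taking $H=K_\ell$ in \tref{4game} gives a clique minor with $\ell=\lfloor\sqrt n/2\rfloor-5000$. This is the right order, as there are at most $2n$ edges. (No bound is stated in \cite{FP}; the argument there requires $n$ of order at least $\ell^3$.) Taking $H$ to be a bounded-degree expander gives treewidth linear in $n$ (see \cite{GM}), against treewidth 3 in \tref{3game}.

Frieze and Pegden also considered the \emph{cubic$+k$ game}, where $k$ special vertices have degree bound 4 and the others have degree bound 3. Let $g^3(k)$ be the least $g$ such that the first player in this game can keep the (orientable) genus of every component at most $g$, whatever the number of vertices. Let $g_4(n)$ be the corresponding quantity for the 4-regular graph game on $n$ vertices. They showed that both tend to infinity, and asked whether $g^3(n)\sim g_4(n)$. We determine both up to a constant factor.

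\begin{theorem}\label{t.genus}
$\left(\frac1{16}-o(1)\right)n\leq g_4(n)\leq g^3(n)=O(n)$.
\end{theorem}

Clique minors of order $\sqrt n$ have been obtained in other positional games by finding an expander in a player's graph \cite{K}. That method cannot give \tref{4game}. Chuzhoy and Nimavat \cite{CN} observed that any one graph with $n$ vertices and $O(n)$ edges misses some minor with $O(n/\log n)$ vertices and edges, so the strategy has to depend on $H$.

\section{Proofs}
Throughout, $G$ is the current graph, a set of vertices is \emph{connected} if it induces a connected subgraph, and $t^+=\max(t,0)$. As in \cite{FP}, the \emph{deficit} $\df(v)$ of a vertex is its degree bound minus its degree, and $\df(X)=\sum_{v\in X}\df(v)$. We picture $\df(v)$ half-edges, or \emph{stubs}, at $v$, so that a move joins two stubs.

We start with \tref{3game}, and call the player whose strategy we describe the \emph{planar player}. The strategy of \cite{FP} keeps each component a short string of planar pieces joined by bridges. We keep that shape, but restrict how the pieces are formed.

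A \emph{leg} of a vertex set $X$ is a stub in $X$ or an edge with exactly one end in $X$, and its \emph{root} is its vertex in $X$. Different legs may have the same root. We call $X$ a \emph{cell} if it has at most three legs, and
\begin{enumerate}
\item[(i)] $G[X]$ and the legs of $X$ can be drawn without crossings in a disc, with the legs ending at distinct points of the boundary;
\item[(ii)] $G[X]$ has a tree decomposition with bags of size at most 4, in which some bag contains all the roots.
\end{enumerate}
At the start of the game, every vertex is a cell. A cell stays a cell whatever is played. Indeed, only an edge joining two of its own stubs matters; these stubs are consecutive on the boundary of the disc, and their roots share a bag.

\begin{lemma}\label{l.merge}
A union of disjoint cells is a cell in each of the following situations.
\begin{enumerate}
\item[(a)] There are two cells, they are adjacent, and their union has at most three legs.
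\item[(b)] There are three cells with three legs each, and exactly one edge joins each pair. In at least one of the cells, the remaining leg has the same root as one of the other two legs.
\end{enumerate}
\end{lemma}
\begin{proof}
In both situations the union has at most three legs. Contract each cell to a point, and lead the legs of the union to one extra point. The resulting multigraph has at most four vertices, so it can be drawn on the sphere. At most three legs have only one cyclic order up to reflection, so each contracted cell can be replaced by its disc. Removing a neighborhood of the extra point gives (i).

We turn to (ii). In situation (a), call the roots of the two cells $x_1,x_2,x_3$ and $y_1,y_2,y_3$, omitting symbols for legs which do not exist. If at least two edges join the cells, let two of them be $x_1y_1$ and $x_2y_2$. If only one does, let it be $x_1y_1$; one cell then has at most two legs, and we may suppose that $y_2$ is omitted. Take the path of bags
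\[
\{x_1,x_2,x_3,y_3\},\quad \{x_1,x_2,y_2,y_3\},\quad \{x_1,y_1,y_2,y_3\}.
\]
The first bag contains the roots of the union.

In situation (b), name the roots so that the joining edges are $x_2y_2$, $x_3z$ and $y_3z'$, and the legs of the union have roots $x_1,y_1,z$. Take the path of bags
\[
\{x_1,x_2,x_3,z\},\ \{x_1,x_2,y_2,z\},\ \{x_1,y_1,y_2,z\},\ \{y_1,y_2,y_3,z\},\ \{y_3,z,z'\}.
\]
The third bag contains the roots of the union.

In both paths, each symbol occupies an interval, each joining edge lies in a bag, and the roots of each cell lie together in a bag. Attaching the decomposition of each cell to that bag, by its own bag of roots, gives (ii).
\end{proof}

A component is a \emph{chain} if it can be partitioned into cells $X_1,\dots,X_j$ so that edges between different cells join only consecutive ones. We always merge consecutive cells for as long as \lref{merge}(a) allows. After this, either $j=1$ and the deficit is at most 3, or else $j\geq2$, every cell has three legs, and consecutive cells are joined by exactly one edge. In the latter case the end cells have two stubs each and the other cells have one each, so the deficit is $j+2$.

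Since its cells are joined by bridges, a chain is planar and has treewidth at most 3. A chain of deficit at most 4 has at most two cells. Hence an edge added inside such a chain, or between two such chains, produces a chain.

\begin{observ}\label{o.blocked}
Suppose two disjoint cells both have stubs and are joined by exactly one edge. If no legal move joins the cells, then all their stubs are at the ends of that edge. \qed
\end{observ}

\begin{lemma}\label{l.shorten}
Inside any chain of deficit at least 5 there is a legal move after which it is still a chain.
\end{lemma}
\begin{proof}
There are at least three cells. Join $X_1$ to $X_2$ if this is legal. Otherwise join $X_1$ to $X_3$, which is legal since both have stubs and there is no edge between them. By \oref{blocked}, the stub of $X_2$ has the same root as its edge to $X_1$. So $X_1\cup X_2\cup X_3$ is a cell by \lref{merge}(b).
\end{proof}

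Suppose all components are chains. We call the position \emph{quiet} if all their deficits are at most 4, and \emph{tense} if one has deficit 5 or 6 and each of the others has deficit 0 or 4. The planar player will leave a quiet or tense position after each of his turns. We say he has a \emph{free move} if it is his turn in a quiet position. The initial position is quiet, so the following cases cover all of his turns.
\begin{enumerate}
\item The opponent has joined two components into one of deficit at least 5.
\item The opponent has joined two components into one of deficit at most 4, or has played inside a component which had deficit at most 4.
\item The opponent has played inside a component which had deficit 5 or 6.
\item The planar player has a free move.
\end{enumerate}

\noindent\textbf{Case proofs:}
\nopagebreak
\begin{enumerate}
\item One of the two components had deficit 4; let its cells be $Y,Z$, with the new edge ending in $Y$. The other was a chain $X_1,\dots,X_j$ of deficit $d$, where $3\leq d\leq 6$ and $j\leq4$. It suffices to find a move inside the union which leaves a chain. That chain has deficit $d$, so the position is then quiet or tense as before.

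If the new edge meets an end cell, the union is a chain and \lref{shorten} applies. Otherwise we may assume by symmetry that it meets $X_2$. If a legal move joins $Y$ to $Z$, the planar player makes it. Then $Y\cup Z$ has two legs, and $X_2\cup Y\cup Z$ is a cell by two uses of \lref{merge}(a). If there is no such move, the last stub of $Y$ has the same root as its edge to $Z$, and he joins this stub to $X_1$. Then $X_1\cup X_2\cup Y$ is a cell by \lref{merge}(b), and $Z,\ X_1\cup X_2\cup Y,\ X_3,\dots,X_j$ is a chain.

\item All components are still chains. If the position was quiet, the planar player has a free move. If it was tense, the opponent must have played inside a component of deficit 4. The planar player applies \lref{shorten} to the component of deficit 5 or 6, which makes the position quiet.

\item All deficits are now at most 4. Let the cells of the component be $X_1,\dots,X_j$, with $j\in\{3,4\}$. If the new edge lies in a cell or joins consecutive cells, the planar player has a free move. Up to symmetry, two possibilities remain, and in both $X_1$ and $X_2$ now have one stub each.

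Suppose the edge joins $X_1$ to $X_3$. If the planar player can join $X_1$ to $X_2$, he does so; then $X_1\cup X_2$ is a cell and the position is quiet. If he cannot, then $X_1\cup X_2\cup X_3$ is already a cell by \oref{blocked} and \lref{merge}(b), and he has a free move.

Suppose the edge joins $X_1$ to $X_4$. He joins $X_1$ to $X_2$ if he can, and $X_1$ to $X_3$ otherwise. Then $X_1\cup X_2\cup X_3$ is a cell, by two uses of \lref{merge}(a) in the first case, and by \oref{blocked} and \lref{merge}(b) in the second. The component is a union of two cells, so the position is quiet.

\item Any legal move inside a component leaves a quiet position. If there is no such move and the game is not over, he joins two components whose deficits $d\leq d'$ are the two smallest positive ones. This gives a chain of deficit $d+d'-2\leq 6$. If this deficit exceeds 4, then $d'=4$, so every other component has deficit 0 or 4, and the position is tense. Otherwise it is quiet.
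\end{enumerate}
We have found a legal reply whenever the planar player does not have a free move. The game therefore ends in a quiet or tense position, and \tref{3game} follows.\qed

\bigskip
Next we prove \tref{4game}. As in \cite{FP}, the \emph{minor player} wants the minor and the \emph{structure player} opposes him. We allow the structure player to pass, and regard him as passing if he has no legal move. Define the \emph{worth} of a set $X$ to be $(\df(X)-4)^+$. The 4 accounts for the two stubs used in attaching $X$ to something else, and the two used by the structure player's reply.

We need two lemmas. They are quantitative forms of two ideas from \cite{FP}: opening with a matching, and cutting up a spanning tree.

\begin{lemma}\label{l.stock}
The minor player can reach a position, with himself to move, containing disjoint connected sets which have deficit at most $40$ each and total worth at least $(n-3)/2$.
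\end{lemma}

\begin{lemma}\label{l.split}
Let $s$ be a positive integer. In the 4-regular graph game, a connected set of deficit at least $s$ can be partitioned into connected sets with deficits between $s$ and $5s$.
\end{lemma}

The main difficulty is that one edge of the structure player can damage two branch sets of the intended minor, while the minor player can repair only one per turn. We arrange the branch sets so that such an edge itself repairs one of the two.

A \emph{fork} is a triple $(B,Y,Z)$ of disjoint vertex sets, where the \emph{body} $B$ is nonempty and connected, and each \emph{arm} $Y,Z$ is either empty, or connected and adjacent to $B$. An arm is \emph{weak} if its deficit is at most 1. Call a connected set \emph{full} if its deficit is at least 21. Every full set can be partitioned into a fork whose three parts each have deficit at least 2. To see this, apply \lref{split} with $s=2$, which gives at least three parts. Merge adjacent parts until exactly three remain, and take as the body one which is adjacent to both others.

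Let $h=v(H)\geq1$, $m=e(H)$ and $p=310h$. The minor player first obtains the sets of \lref{stock}, which form his \emph{stock}. He will also keep some sets called \emph{slots}, each connected or empty, and a fork for each vertex of $H$. All these sets are disjoint. His aim is to make the bodies adjacent as prescribed by $H$.

His play is divided into \emph{steps}. In each step he adds at most one edge. If he adds one, the structure player's reply is counted as part of the step; if not, the next step begins at once. He uses the following operations.
\begin{itemize}
\item To \emph{link} two disjoint sets of positive deficit, he adds an edge between them, unless there is one already. This is always legal.
\item To \emph{fill} a slot $S$ which is not full, he removes a set $P$ of positive worth from the stock. If $\df(S)=0$, he replaces $S$ by $P$. Otherwise he links them and replaces $S$ by $S\cup P$.
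\item To \emph{withdraw} a full slot $S$, he takes $S$ for use in a fork, and moves a set of positive worth from the stock to be a slot in its place.
\item To \emph{renew} a fork $(B,Y,Z)$ with $\df(B)=0$ and $\df(Y)>0$, he withdraws a full slot and partitions it into a fork $(B',Y',Z')$ as above. He links $Y$ to $B'$, and replaces the old fork by $(B\cup Y\cup Z\cup B',\,Y',\,Z')$.
\end{itemize}

In the first stage he starts with $p+h$ empty slots, and fills one slot per step until all are full at the start of a step. He then turns $h$ of them into forks without weak arms, one for each vertex of $H$, leaving $p$ slots. In each step of the second stage he follows the first of these rules which applies.
\begin{enumerate}
\item Suppose a fork $(B,Y,Z)$ has a weak arm, say $Z$.
\begin{enumerate}
\item If $\df(Z)=1$, he withdraws a full slot $S$, links it to $Z$, and replaces $Z$ by $Z\cup S$.
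\item If $\df(Z)=0<\df(B)$, he withdraws a full slot $S$, links it to $B$, and replaces $Z$ by $S$.
\item If $\df(Z)=\df(B)=0$, he renews the fork.
\end{enumerate}
\item If some slot is not full, he fills it.
\item He chooses an edge of $H$ whose two bodies are not adjacent, and stops if there is none. If one of the two bodies has deficit 0, he renews its fork. Otherwise he links the two bodies; we call this an \emph{edge step}.
\end{enumerate}

We claim that he can arrange to have at most one weak arm in total at the start of each step. If this holds for one step, then no arm is weak after his own action in that step. Suppose the structure player's reply makes two arms $Z,Z'$ weak. Then his edge joins $Z$ to $Z'$, and each now has deficit exactly 1. The minor player replaces $Z$ by the connected set $Z\cup Z'$, which has deficit 2, and replaces $Z'$ by the empty set. This takes no move and leaves just one weak arm, proving the claim. In particular, $\df(Y)>0$ in every renewal.

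We must check that a stock set of positive worth, and a full slot, are available whenever they are needed. Let $W$ be the total worth of the stock, and let $A$ be the total deficit of the slots and forks. Only sets of deficit 0 are ever discarded. A step other than an edge step takes exactly one set $P$ from the stock, which adds $\df(P)\geq5$ to $A$ and adds 4 to $A+W$. In any step at most two edges are played, and these subtract at most 4 from each of $A$ and $A+W$. Thus an edge step lowers each of $A$ and $A+W$ by at most 4, and any other step lowers neither. There are at most $m$ edge steps, so at the start of every step
\[
A+W\geq \frac{n-3}{2}-4m\geq 20000h-\frac32 .
\]
On the other hand, a slot always has deficit at most $20+40=60$, and so an arm has deficit at most 61. A body grows only when its deficit is 0, so its deficit is at most $61+61+60=182$. Each fork therefore has deficit at most 304, and in both stages
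\[
A\leq 60p+304h=18904h.
\]
Hence $W>0$, as required.

All $p$ slots are full at the start of the second stage and at the start of each edge step. It follows that $A\geq 21p-4$ at the start of every step of the second stage. The slots then have total deficit at least $21p-4-304h>20p$, so one of them is full.

Every step can thus be carried out. The stock is finite and there are at most $m$ edge steps, so the minor player eventually stops. The bodies are then the branch sets of an $H$ minor, which later moves cannot destroy.\qed

\medskip
We now supply the two lemmas.

\begin{proof}[Proof of \lref{split}]
If the deficit is at most $5s$, there is nothing to do. Otherwise, root a spanning tree of the set, and let $u$ be a lowest vertex whose subtree has deficit at least $s$. The number of children of $u$ is at most $4-\df(u)$, and their subtrees have deficit less than $s$. So the subtree of $u$ has deficit at most $4s$. Its removal leaves a connected set of deficit greater than $s$, and we use induction.
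\end{proof}

\begin{proof}[Proof of \lref{stock}]
The minor player joins two isolated vertices on each turn, until he begins a turn with at most one isolated vertex. Consider a component at this time with $c\geq2$ vertices, $a$ edges of the minor player and $b$ edges of the structure player. We claim it can be partitioned into connected sets of deficit at most 40 whose total worth is at least $c/2+a-b$.

Its deficit is $d=4c-2a-2b$, and $a\leq\lfloor c/2\rfloor$, so
\[
\frac c2+a-b=\frac d2+2a-\frac{3c}2\leq \frac d2+2\left\lfloor\frac c2\right\rfloor-\frac{3c}2 .
\]
If $c=2$, then $d=6$ and the right side is 2, which is the worth of the component. If $c\geq3$, the right side is at most $(d-4)/2$. When $d<8$, the whole component has at least this worth. When $d\geq8$, we apply \lref{split} with $s=8$. Each part has worth at least half its deficit, so the total worth is at least $d/2$. This proves the claim.

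These components cover at least $n-1$ vertices, and the structure player has made at most one more move than the minor player. Summing gives total worth at least $(n-1)/2-1$.
\end{proof}

\bigskip
For \tref{sharp} we use the following lemma. Its strategy does not depend on $H$, and from now on neither player passes.

\begin{lemma}\label{l.cross}
In the 4-regular graph game on $n$ vertices, the structure player, moving first or second, can ensure that after the deletion of at most $n/8$ edges the final graph has a plane drawing with at most $12n$ crossings.
\end{lemma}

Given the lemma, we count minors as in \cite{CN}, but over all possible outcomes at once. We use the fact that there are $2^{O(N)}$ isomorphism types of planar graphs on at most $N$ vertices \cite{Turan}. Consider an $n$-vertex graph drawn with at most $12n$ crossings. Put a new vertex at each crossing, and subdivide the four arcs next to it. Color the subdividing vertices red on one strand and blue on the other, and use two further colors for the crossings and the original vertices. This colored planar graph has at most $61n$ vertices, and it determines the original graph. So there are only $2^{O(n)}$ possible original graphs, up to isomorphism.

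The deleted edges can be put back in at most $\sum_{j\leq n/8}\binom{n^2}{j}\leq 2^{O(n)}n^{n/8}$ ways. A graph with $n$ vertices and at most $2n$ edges has at most $2^n3^{2n}$ minors. Hence, over all plays consistent with the strategy, at most $2^{O(n)}n^{n/8}$ isomorphism types occur as minors.

Now sum over $n\leq(8-\eps)m$ and over both choices of first player. Since $h=o(m)$ and $m=h^{1+o(1)}$, the number of graphs on $\{1,\dots,h\}$ which can occur as minors is at most
\[
h!\,2^{O(m)}m^{(1-\eps/8)m}=h^{(1-\eps/8+o(1))m}.
\]
The number of all graphs on $\{1,\dots,h\}$ with $m$ edges is at least
\[
\left(\frac{h(h-1)}{2m}\right)^m=h^{(1-o(1))m},
\]
and \tref{sharp} follows.\qed

\begin{proof}[Proof of \lref{cross}]
Every component $C$ has even deficit. Define its \emph{excess} to be $x(C)=\df(C)/2-2$. An edge inside a component lowers its excess by 1, and joining components of excess $x,x'$ gives one of excess $x+x'+1$. An isolated vertex has excess 0, the components $K_2$ and $K_3$ have excess 1, and a path on three vertices has excess 2.

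Let $I$ be the number of isolated vertices and $T$ the number of components with two or three vertices, and put
\[
\Phi=\sum_C x(C)^+,\qquad R=\Phi-T .
\]
No move raises $\Phi$ by more than 1. Every component makes a nonnegative contribution to $R$, which is positive exactly when the component has deficit at least 6 and is not $K_2$ or $K_3$.

Call an edge \emph{expensive} if the minor player adds it inside a component whose deficit at that moment is at least 16. These are the edges we will delete. The structure player keeps a drawing of each component of $G$, without its expensive edges, in a disc of its own, with the stubs running to the boundary. He plays as follows.
\begin{enumerate}
\item If $R>0$, he plays inside a component which contributes to $R$. He joins two stubs which have at most five other stubs between them along one arc of the boundary.
\item If $R=0$ and $T\geq2$, he joins two components counted by $T$.
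\item Otherwise $\Phi\leq1$, and he makes any legal move.
\end{enumerate}
To see that rule 1 can be followed, note that a clique on $j$ vertices has at most $j(5-j)\leq6$ stubs, and has 6 only if it is a component $K_2$ or $K_3$. So if the component has at least seven stubs, any seven consecutive ones include a legal pair. If it has exactly six, then some pair of them is legal.

The drawings are updated in the natural way. For an expensive edge, we erase its two stubs. For an edge between components, we join their discs by a band carrying the edge, which creates no crossing. Any other edge joins two stubs with at most six stubs between them on one side, either by rule 1 or because the component has deficit at most 14. We draw it just outside the disc on that side, enlarge the disc, and extend the remaining stubs. This creates at most six crossings. There are at most $2n$ edges, and so at most $12n$ crossings in all.

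\smallskip
It remains to count the expensive edges. A \emph{round} is a move of the structure player followed by a move of the minor player. Put
\[
\Theta=\Phi-\tfrac12\min(R,4),\qquad \Psi=\tfrac14 I+\max(\Theta,3).
\]
We claim that $\Psi$ does not increase in any round, and drops by 2 in a round with an expensive edge.

Write $\Delta$ for the change caused by the minor player's move alone, and let $\lambda=1-\Delta\Phi-\frac14\Delta I$. Since $\Delta I\leq0$, we have $\lambda\geq 1-\Delta\Phi\geq0$. Moreover,
\begin{equation}\label{e.R}
\Delta R\geq 1-2\lambda .
\end{equation}
Indeed, if he joins two isolated vertices, then $\lambda=\frac12$ and $\Delta R=0$. No other move raises $T$, so for any other move $\Delta R\geq\Delta\Phi\geq1-\lambda$.

In a round which begins with rule 1, the structure player lowers both $\Phi$ and $R$ by 1, and does not change $I$. Over the round, $\frac14I+\Phi$ therefore drops by $\lambda$. By (\ref{e.R}), $R$ drops by at most $2\lambda$, and hence so does $\min(R,4)$.

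In a round which begins with rule 2, he replaces two components of excess 1 by one of excess 3. This raises $\Phi$ by 1, raises $R$ from 0 to 3, and does not change $I$. Over the round, $\frac14I+\Phi$ changes by $2-\lambda$. By (\ref{e.R}), $\min(R,4)$ changes from 0 to at least $4-2\lambda$.

In both kinds of round, $\frac14I+\Theta$ does not increase. Neither does $\frac14I+3$, and $\Psi$ is the larger of the two. A round which begins with rule 3 ends with $\Theta\leq\Phi\leq3$, so again $\Psi$ does not increase.

An expensive edge needs a component of excess at least 6, so its round begins with rule 1. That component has excess at least 5 both before and after the round, and so has at least four vertices. At both times, then, $\Phi\geq R\geq5$ and $\Psi=\frac14I+\Phi-2$. Over the round $I$ is unchanged and $\Phi$ drops by 2, which proves the claim.

At the structure player's first turn, no edge is expensive and $\Psi\leq n/4+3$. Since $\Psi\geq3$ always, there are at most $n/8$ expensive edges.
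\end{proof}

\bigskip
Finally we prove \tref{genus}. The middle inequality holds because all vertices may be special.

For the lower bound, fix an integer $d\geq4$ and let $h=\lfloor n/(8d+40000)\rfloor$. For large $h$, there are graphs with $h$ vertices, at least $dh$ edges and girth at least $d$ \cite{Erdos}. Joining components by bridges and then deleting edges from cycles, we obtain a connected such graph $H$ with exactly $dh$ edges. A cellular embedding of $H$ has at most $2h$ faces, so by Euler's formula its genus is at least $(d-3)h/2$. By \tref{4game}, the second player can force a component with an $H$ minor. Thus
\[
\liminf_{n\to\infty}\frac{g_4(n)}{n}\geq\frac{d-3}{2(8d+40000)},
\]
and we let $d\to\infty$.

For the upper bound, we show that a player in the cubic$+k$ game, $k\geq1$, can ensure that deleting $O(k)$ edges makes the final graph planar. This suffices, since each deleted edge can be restored on a handle of its own. If the game ends within $O(k)$ moves, there is nothing to prove.

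He first plays edges at special vertices until all of them have degree 4. If a special vertex of positive deficit admits no legal edge, then all other stubs are at its neighbors, and the game ends within three more moves. So we may assume that he succeeds, and that it is his turn with at most $8k+1$ edges played.

Call a component \emph{good} if it has deficit at most 3, or has deficit 4 and a bridge with two stubs on each side (these are Types 1 and 2 of \cite{FP}, without any planarity requirement). Call it \emph{bad} otherwise. An edge inside a good component leaves it good. An edge between two good components gives a good component unless the new deficit is at least 5. Indeed, deficit 4 arises only from deficits $3,3$, when the new edge is a suitable bridge, or from $4,2$, when the old bridge still is. A bad component always admits a legal move inside it. This is because all stubs are now at vertices with degree bound 3, and a clique of $j$ such vertices has at most $j(4-j)\leq 4$ stubs, with 4 only for an isolated edge, which is good.

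As long as there is a bad component on his turn, he plays inside one of largest deficit. Let $\beta$ be the number of bad components, and let $\sigma=\sum_C(\df(C)-3)^+$. (A similar sum is used in \cite{MS}.) At the start of the game $\sigma=k$, and no move raises $\sigma$ by more than 1. So $\beta\leq\sigma\leq9k+1$ when this stage begins.

His move lowers $2\sigma+\beta$ by at least 4 if the component has deficit at least 5, and by 3 if it has deficit 4. The opponent's move raises $2\sigma+\beta$ by at most 2 unless it raises $\beta$. In that case it raises $2\sigma+\beta$ by at most 3, and leaves a component of deficit at least 5. Hence an opponent's move and the reply together lower $2\sigma+\beta$ by at least 1. After $O(k)$ moves, then, it is our player's turn and every component is good.

Choose a suitable bridge in each component of deficit 4, and let $F$ consist of all other edges played so far, so that $|F|=O(k)$. In conditions (i) and (ii) of the definition of a cell, replace $G[X]$ by $G[X]-F$; legs, components and legal moves still refer to $G$. The components of deficit at most 3 and the sides of the chosen bridges are now cells, since they have at most three legs and contain no edges outside $F$. So the position is quiet.

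The proof of \tref{3game} used the degree bound only to see that the initial position is quiet, and it only ever merges cells. It therefore applies unchanged from this position, and the player can ensure that $G-F$ is planar at the end of the game.\qed

\section{Discussion}
\tref{sharp} rests on counting, so it shows that the constant 8 is correct for typical sparse graphs without deciding the matter for any particular one. For cliques, \tref{4game} shows that $4\ell^2+O(\ell)$ vertices suffice, and we have matched this only in order of magnitude.
\begin{q}
Is $(4+o(1))\ell^2$ the least number of vertices on which a player in the 4-regular graph game can force a $K_\ell$ minor?
\end{q}

For the genus, \tref{genus} shows that $g^3(n)/g_4(n)$ is bounded, but Frieze and Pegden's question of whether it tends to 1 remains open. The $n/8$ expensive edges in \lref{cross} do not account for all of the genus, since the $O(n)$ crossings among the other edges may also contribute linearly.
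\begin{q}
Does $g_4(n)/n$ converge, and if so, is the limit larger than $1/16$?
\end{q}

\end{document}
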